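\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The limiting eigenvalue distribution of two-level\\ banded block Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study banded block Toeplitz matrices indexed by the lattice points of a large disc, or of another smooth convex planar domain with positive curvature. Wang, Song and Wang conjectured that their eigenvalues have a limiting distribution whose potential is the minimum of a Ronkin function. This \emph{amoeba formula} is the two-level counterpart of the theorems of Schmidt--Spitzer, Hirschman and Widom.

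We prove the formula for generic symbols, in the following sense. Let the block size exceed an absolute constant. Then, near a generic symbol of bandwidth $B$, the formula holds for almost every symbol of any sufficiently large fixed bandwidth $B'$. The symbol does not depend on the size of the matrix, and no noise is added. In particular, every finite-range convolution operator on $\Z^2$ is a limit of periodic operators, of fixed period and range, that obey the formula. An example shows that an exceptional set of symbols cannot be avoided.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Fix integers $r,B\geq1$, and a matrix $A_m\in\C^{r\times r}$ for each $m\in\Z^2$ with $|m|_\infty\leq B$. We call
\begin{equation}
A(z)=\sum_{|m|_\infty\leq B}A_mz^m,\qquad z^m=z_1^{m_1}z_2^{m_2},
\end{equation}
a \emph{symbol} of block size $r$ and bandwidth $B$. These symbols form a finite-dimensional space $V_{r,B}$. We equip it with Lebesgue measure, and with the supremum norm $\|\cdot\|$ over the unit torus $\T^2$.

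Let $\Omega\subset\R^2$ be an \emph{oval}, that is, a compact convex set whose boundary is a $C^2$ curve of positive curvature. Put $\Lam_n=n\Omega\cap\Z^2$ and $N=|\Lam_n|$. The \emph{two-level block Toeplitz matrix} of $A$ and its eigenvalue counting measure are
\begin{equation}
T_n(A)=\big(A_{x-y}\big)_{x,y\in\Lam_n},\qquad
\mu_{n}(A)=\frac1N\sum_{\lam\in\mathrm{sp}\,T_n(A)}\delta_\lam .
\end{equation}
Here $A_m=0$ for $|m|_\infty>B$, and eigenvalues are repeated according to multiplicity. Our subject is the limit of $\mu_n(A)$ as $n\to\infty$, for non-Hermitian $A$.

We begin with what is known for one level, where $z$ is a single variable and $\Lam_n$ is an interval. Write $f(z,\lam)=\det(A(z)-\lam I_r)=\sum_{k=-q}^pf_k(\lam)z^k$, and number the roots $z_j(\lam)$ by increasing modulus. In the scalar case Schmidt and Spitzer \cite{SS} found the limiting spectrum, and Hirschman \cite{Hi} found the limiting measure $\mu$. Widom \cite{Wi} treated the block case under nondegeneracy assumptions. Duits and Kuijlaars \cite{DK} and Delvaux \cite{De} characterized $\mu$ by a vector equilibrium problem; see \cite{KS} for recent work. The potential of $\mu$ is
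\begin{equation}\label{onelevel}
\int\log|\lam-x|\,d\mu(x)=\log\left|\frac{f_{-q}(\lam)}{z_1(\lam)\cdots z_q(\lam)}\right|
=\inf_{\xi\in\R}\frac1{2\pi}\int_0^{2\pi}\log|f(e^{\xi+i\theta},\lam)|\,d\theta,
\end{equation}
where the second equality is Jensen's formula. These results rest on an exact formula for the determinant as a sum of a fixed number of exponentials in $n$. No such formula is available for two levels.

The right hand side of \eqref{onelevel} still makes sense, however. For a Laurent polynomial $f$ in two variables and $\xi\in\R^2$ put
\[
f_\xi(z)=f(e^{\xi_1}z_1,e^{\xi_2}z_2),\qquad \M(f)=\int_{\T^2}\log|f|,\qquad R_f(\xi)=\M(f_\xi).
\]
Integrals over tori are always taken with respect to normalized Haar measure. The \emph{Ronkin function} $R_f$ is convex \cite{PR}. For a symbol $F$ define
\begin{equation}
U(F)=\inf_{\xi\in\R^2}R_{\det F}(\xi).
\end{equation}
In their work on the non-Hermitian skin effect, Wang, Song and Wang \cite{WSW} proposed that for domains of generic shape
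\begin{equation}\label{amoeba}
\mu_n(A)\ \longrightarrow\ \mu_A:=\frac1{2\pi}\Delta_\lam U(A-\lam I_r).
\end{equation}
They supported this \emph{amoeba formula} by a heuristic use of Szeg\H{o}'s theorem, and by computations on discs and on squares with a random boundary potential. For unperturbed polygons the spectrum is observed to depend on the shape \cite{WSW,XXH}. The difficulties specific to matrix symbols are discussed in \cite{KP}.

The classical theorems do not give \eqref{amoeba}. Multilevel Szeg\H{o} theorems require a nonnegative symbol \cite{LT}, or an invertible one with further conditions \cite{BS}. Tilli's theorem \cite{Ti} requires a range without interior points. Adding a small dense random matrix does produce a limit \cite{BPZ}, but already for one level it differs from \eqref{onelevel}. The difficulty is that $\det(A-\lam I_r)$ typically vanishes somewhere on the minimizing torus for a whole open set of $\lam$. For such $\lam$ nothing obviously prevents a singular value of $T_n(A-\lam I_r)$ of size $e^{-n^2}$, and a single one would change the potential. We know of no earlier proof, even of the existence of the limit, for a set of two-level banded symbols of positive measure.

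We will use the following hypotheses on a Laurent polynomial $f$. We write $f^*(z)=\overline{f(1/\bar z_1,1/\bar z_2)}$, so that $f^*=\bar f$ on $\T^2$.
\begin{itemize}
\item[H1.] The origin is an interior point of the Newton polygon of $f$.
\item[H2.] For every $\xi\in\R^2$, the Laurent polynomials $f_\xi$ and $(f_\xi)^*$ are coprime.
\end{itemize}
A symbol $A$ is \emph{nondegenerate} if $\det(A-\lam I_r)$ satisfies H1 and H2 for every $\lam\in\C$.

\begin{proposition}\label{prop:generic} (H1 and H2 are generic). For all $r$ and $B$, the nondegenerate symbols contain an open subset of $V_{r,B}$ of full measure.
\end{proposition}

The proof is in Section~\ref{sub:props}.

Our main result, Theorem~\ref{thm:main}, states that \eqref{amoeba} holds for almost every symbol of bandwidth $B'$ near a nondegenerate symbol of bandwidth $B$. Here $r$ must exceed an absolute constant, and $B'$ is large but fixed. This falls short of a proof for almost every symbol in a whole space $V_{r,B}$, and it does not cover small block sizes.

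The proof has three parts. First, for a scalar symbol on its minimizing torus, the curvature of $\partial\Omega$ leaves only $O(n^{1-\gamma})$ very small singular values, for some $\gamma>0$. Second, all of these can be removed at once by coupling the symbol to auxiliary bands. The coupling depends on a bounded number of parameters, and the required lower bound reduces to one for Wronskians. Third, the bound is carried from these special symbols to general ones by the maximum principle, along holomorphic discs on which $\M(\det F)$ is harmonic. Such discs are plentiful because in two variables the zeros on a torus are isolated.

Several of the ideas have precedents. Bounding determinants from above by deforming the torus is in the spirit of Melin and Sj\"ostrand \cite{MS}. Passing from one example to generic parameters by plurisubharmonicity is Christiansen's method for resonances \cite{Ch}; see also \cite{DV}. The nonvanishing of Wronskians was used as a transversality principle by Eisenbud and Harris \cite{EH}, and one-parameter substitutes for generic matrices appear in Gabizon and Raz \cite{GR}.

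Section~\ref{sec:measure} describes the measure $\mu_A$. Section~\ref{sec:main} states the main theorems, and Section~\ref{sec:case} applies them to scalar operators. The proofs occupy Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conclusion} lists what remains open.

\section{The measure associated to an arbitrary symbol}\label{sec:measure}

In this section $A$ is any symbol and $f(z,\lam)=\det(A(z)-\lam I_r)$.

\begin{lemma}\label{lem:measure} (Mass and support). The distribution $\mu_A$ in \eqref{amoeba} is a positive measure of mass $r$, supported in the disc $|\lam|\leq\|A\|$, and $U(A-\lam I_r)=\int\log|\lam-x|\,d\mu_A(x)$.
\end{lemma}

For one level the limiting measure lives on curves. For two levels it can have a density, which is computed from finitely many zeros of $f$.

\begin{proposition}\label{prop:density} (Density of $\mu_A$). Suppose that $R_{f(\cdot,\lam_0)}$ attains its minimum at $\xi$. Suppose that $f(\cdot,\lam_0)$ has zeros on the torus $|z_j|=e^{\xi_j}$, and that $J:=\mathrm{Im}\,(\overline{z_1f_{z_1}}\,z_2f_{z_2})$ is nonzero at each of them. Then $\mu_A$ has a smooth density near $\lam_0$. Its value at $\lam_0$ is
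\begin{equation}\label{density}
\frac1{4\pi^2}\min_{c\in\C^2}\ \sum\frac{|f_\lam+c_1z_1f_{z_1}+c_2z_2f_{z_2}|^2}{|J|},
\end{equation}
where the sum runs over these zeros.
\end{proposition}

Both statements are proved in Section~\ref{sub:props}.

\section{The measure $\mu_A$ as the limiting eigenvalue distribution}\label{sec:main}

\begin{theorem}\label{thm:main} (Amoeba formula). There is an absolute constant $r_0$ with the following property. For every oval $\Omega$, every $r\geq r_0$ and every $B\geq1$ there is an integer $B_1=B_1(\Omega,r,B)\geq B$ such that the following holds for all $B'\geq B_1$. Each nondegenerate $A^0\in V_{r,B}$ has a neighborhood $\mathcal O$ in $V_{r,B'}$ such that, for almost every $A\in\mathcal O$,
\begin{equation}\label{weak}
\lim_{n\to\infty}\int\phi\,d\mu_n(A)=\int\phi\,d\mu_A
\end{equation}
for all continuous functions $\phi$ on $\C$.
\end{theorem}

Thus the limit exists along the full sequence of dilations, and it does not depend on the oval. By Proposition~\ref{prop:generic}, every symbol in $V_{r,B}$ is a limit of symbols in $V_{r,B_1}$ that satisfy \eqref{weak}. The theorem makes no claim about $A^0$ itself, and \eqref{weak} can indeed fail there; see Section~\ref{sub:ex2}.

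Theorem~\ref{thm:main} is a consequence of a first Szeg\H{o} theorem that allows both zeros and winding.

\begin{theorem}\label{thm:det} (Determinants). Let $\Omega,r,B,B'$ be as in Theorem~\ref{thm:main}. Let $F^0\in V_{r,B}$ be such that $\det F^0$ satisfies H1 and H2. Then for almost every $F$ in a neighborhood of $F^0$ in $V_{r,B'}$ there is $\gamma>0$ such that
\begin{equation}\label{szego}
\frac1N\log|\det T_n(F)|=U(F)+O(n^{-\gamma}),\qquad n\to\infty .
\end{equation}
\end{theorem}

The upper bound in \eqref{szego} is elementary, and the work lies in the lower bound. The two theorems are proved in Section~\ref{sub:final}.

\section{A case study: scalar operators with periodic coefficients}\label{sec:case}

Let $H$ be a finite-range operator on $\ell^2(\Z^2)$ that commutes with the translations in $(p\Z)^2$. Grouping the sites into $p\times p$ cells turns $H$ into convolution with a symbol $A^H$ of block size $p^2$, and every symbol of this block size arises in this way. The matrix $T_n(A^H)$ is the restriction of $H$ to the cells indexed by $\Lam_n$. Hence the condition $r\geq r_0$ only asks that the period be at least $\sqrt{r_0}$.

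\begin{corollary}\label{cor:scalar} Fix an oval and an integer $p\geq\sqrt{r_0}$. Let $H^0$ be convolution with an arbitrary scalar Laurent polynomial $a$. For all large $B'$ there is an open set $\mathcal O\subset V_{p^2,B'}$, with $A^{H^0}$ in its closure, such that \eqref{weak} holds for almost every $A^H\in\mathcal O$. If $a$ satisfies H1, then the limiting distributions $p^{-2}\mu_{A^H}$ tend weakly to $\mu_a$ as $A^H\to A^{H^0}$ in $V_{p^2,B'}$.
\end{corollary}

So a fixed periodic perturbation, as small as we like, plays the role that disorder plays in the computations of \cite{WSW}. The proof is in Section~\ref{sub:final}.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large. The letters $C$ and $\gamma$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Some preliminaries}

We use two standard estimates. For a polynomial $P$ in any number of variables, with partial degrees $d_j$, Mahler's inequality \cite{Ma} gives
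\begin{equation}\label{mahler}
e^{\M(P)}\leq\|P\|\leq2^{\sum d_j}e^{\M(P)},
\end{equation}
where $\M$ and $\|\cdot\|$ refer to the unit torus. For a Laurent polynomial $f\not\equiv0$, Cartan's lemma applied to one variable at a time gives
\begin{equation}\label{sublevel}
\mathrm{meas}\{z\in\T^2:|f(z)|\leq s\|f\|\}\leq Cs^\gamma,
\end{equation}
with constants depending only on the bandwidth. In particular $\M$ is continuous on $V_{1,B}\setminus\{0\}$.

Put
\[
u_n(F)=\frac1N\log|\det T_n(F)|.
\]
This function is plurisubharmonic on each $V_{r,B}$. Conjugation by $\diag(e^{\xi\cdot x})$ shows that
\begin{equation}\label{gauge}
u_n(F_\xi)=u_n(F),\qquad\xi\in\R^2.
\end{equation}

\subsubsection*{Szeg\H{o} type bounds}

The next lemma is of a well-known kind; compare \cite{LS}.

\begin{lemma}\label{lem:upper}
\begin{itemize}
\item[(a)] For a scalar symbol $g$ we have $\det T_n(g^*g)\geq e^{2N\M(g)}$.
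\item[(b)] If $F,F'\in V_{r,B}$, $\det F\not\equiv0$ and $\|F'-F\|\leq\rho\leq1/4$, then
\[
u_n(F')\leq\M(\det F)+C(\rho+1/n)^\gamma .
\]
The constants are locally uniform in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\eta\leq1/2$ let $H$ be convolution on $\Z^2$ with the symbol $F'^*F'+\eta^2$, where $F'^*$ is the adjoint on $\T^2$. Let $P$ be the restriction to $\Lam_n$. By the Schur complement formula, $D_s=P(H+s)^{-1}P^*-(PHP^*+s)^{-1}$ is nonnegative and has rank $O(n)$. Its norm is at most $\min((\eta^2+s)^{-1},Cs^{-2})$. Therefore
\[
\log\det T_n(F'^*F'+\eta^2)-N\int_{\T^2}\log\det(F'^*F'+\eta^2)=\int_0^\infty\tr D_s\,ds
\]
lies between $0$ and $Cn\log(1/\eta)$. Taking $F'=g$ and $\eta\to0$ gives (a). For (b) take $\eta=\rho+1/n$. We have $T_n(F')^*T_n(F')\leq T_n(F'^*F')$ and $\det(F'^*F'+\eta^2)\leq|\det F|^2+C\eta$, and the claim follows from \eqref{sublevel}.
\end{proof}

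\subsubsection*{Regular symbols}

\begin{definition} A symbol $F\in V_{r,B}$ with $\det F\not\equiv0$ is \emph{regular in $V_{r,B}$} if there are $\gamma>0$ and symbols $F_n\in V_{r,B}$ such that, for all large $n$,
\[
\|F_n-F\|\leq n^{-\gamma},\qquad u_n(F_n)\geq\M(\det F)-n^{-\gamma}.
\]
\end{definition}

\begin{lemma}\label{lem:prop} (Propagation). Let $D\subset\C$ be a connected open set, and let $F:D\to V_{r,B}$ be holomorphic with $\M(\det F(t))$ harmonic. If $F(t_0)$ is regular in $V_{r,B}$ for one $t_0\in D$, then so is $F(t_1)$ for every $t_1\in D$.
\end{lemma}

\begin{proof}
Take a connected open set $D'\Subset D$ containing $t_0$ and $t_1$, and let $F_n$ be the symbols belonging to $F(t_0)$. The functions
\[
v_n(t)=n^\gamma\big[u_n(F(t)+F_n-F(t_0))-\M(\det F(t))\big]
\]
are subharmonic. If $\gamma$ is small, then $v_n(t_0)\geq-1$, and $v_n\leq1$ on $D'$ by Lemma~\ref{lem:upper}(b). Such a sequence is bounded in $L^1_{\rm loc}(D')$. So there are points $t_n$ with $|t_n-t_1|\leq n^{-\gamma/4}$ and $v_n(t_n)\geq-Cn^{\gamma/2}$. The symbols $F(t_n)+F_n-F(t_0)$ show that $F(t_1)$ is regular.
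\end{proof}

\subsubsection*{Winding numbers}

A scalar symbol $g$ is \emph{balanced} if it has finitely many zeros on $\T^2$ and $R_g$ is minimal at $\xi=0$. For a primitive vector $\nu\in\Z^2$ and $z\in\T^2$, let $w_\nu(z)$ be the winding number of $s\mapsto g(z_1s^{\nu_1},z_2s^{\nu_2})$ on $|s|=1$, whenever it is defined.

\begin{lemma}\label{lem:winding} Let $g$ have finitely many zeros on $\T^2$, and put $\bar w=(\int w_{(1,0)},\int w_{(0,1)})$. Then
\begin{equation}\label{ronkinC1}
R_g(\xi)=R_g(0)+\bar w\cdot\xi+O(|\xi|^{1+\gamma}),\qquad\xi\to0.
\end{equation}
Hence $g$ is balanced if and only if $\bar w=0$. In that case $|w_\nu(z)|\leq K$, with $K$ independent of $\nu$ and $z$.
\end{lemma}

\begin{proof}
By Jensen's formula, the mean of $\log|g|$ over the circle $|z_1|=e^{\xi_1}$, with $z_2$ fixed, has as its $\xi_1$-derivative the winding number on that circle. These winding numbers are bounded. By the \L{}ojasiewicz inequality, $|g|$ is bounded below on $\T^2$ by a constant times a power of the distance to its zeros. So, outside a set of values of $\arg z_2$ of measure $O(|\xi|^\gamma)$, Rouch\'e's theorem shows that the winding number does not change when the two radii are changed by $O(|\xi|)$. The same holds with the variables exchanged, and \eqref{ronkinC1} follows. The second claim follows by convexity.

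The closed curves in the direction $\nu$ foliate $\T^2$. When such a curve passes over a zero of $g$, the number $w_\nu$ changes by plus or minus the local degree of $g$ at that zero. So the oscillation of $w_\nu$ is at most the sum $K$ of the moduli of these degrees. The mean of $w_\nu$ is the derivative of $R_g$ at $0$ in the direction $\nu$, which vanishes if $g$ is balanced.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:generic}, Lemma~\ref{lem:measure} and Proposition~\ref{prop:density}}\label{sub:props}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Assume that the four matrices $A_{(\pm B,\pm B)}$ are invertible. Then the Newton polygon of $f=\det(A-\lam I_r)$ is $[-rB,rB]^2$, so H1 holds. The coefficients of $z_1^{\pm rB}$ in $f$ are
\[
p_\pm(z_2)=\det\sum_jA_{(\pm B,j)}z_2^j,
\]
and do not depend on $\lam$. Assume also that no root of $p_+$ has the same argument as a root of $p_-$, and likewise with the variables exchanged. These assumptions are open. They hold almost everywhere, because the measure preserving substitution $A_{(B,j)}\mapsto e^{ij\theta}A_{(B,j)}$ rotates the roots of $p_+$ and fixes $p_-$.

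Consider the leading coefficients in $z_1$ of $f_\xi$ and $(f_\xi)^*$. Their roots have the same arguments as those of $p_+$ and $p_-$ respectively, so they are coprime. Hence the leading coefficient in $z_1$ of a common factor is a monomial, and the same holds for $z_2$. The Newton polygon of the factor is a Minkowski summand of a square, so it is a possibly degenerate rectangle. Its right and top sides are points. Thus the factor is a monomial, and H2 holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
The function
\[
\Phi(\lam,w)=\int_{\T^2}\log|f(e^{w_1}z_1,e^{w_2}z_2,\lam)|
\]
is plurisubharmonic on $\C^3$, and depends on $w$ only through $\xi=\mathrm{Re}\,w$. Kiselman's minimum principle \cite{Ki} states that the infimum over $w$ of such a function is subharmonic in $\lam$. If $|\lam|>\|A\|$, then $f(\cdot,\lam)$ has no zeros and no winding on $\T^2$. By Lemma~\ref{lem:winding}, the infimum then equals $r\log|\lam|+\mathrm{Re}\int\tr\log(I_r-A/\lam)$. This is harmonic, and equals $r\log|\lam|+o(1)$ at infinity. The lemma follows from the Riesz representation.
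\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
We have $\partial\bar\partial\log|\zeta|=\frac\pi2\delta_0$, and $J$ is the Jacobian of $f$ with respect to the angles on the torus. So the Levi form of $\Phi$ in the direction $(c_0,c_1,c_2)$ is
\[
\frac1{8\pi}\sum\frac{|c_0f_\lam+c_1z_1f_{z_1}+c_2z_2f_{z_2}|^2}{|J|}.
\]
Its coefficients are smooth near $(\lam_0,\xi)$, and hence so is $\Phi$. Taking $c_0=0$ and $c_1,c_2$ real shows that the Hessian $\Phi_{\xi\xi}$ is positive definite. So the minimizer depends smoothly on $\lam$, and
\[
\partial_\lam\partial_{\bar\lam}U(A-\lam I_r)=\Phi_{\lam\bar\lam}-\Phi_{\lam\xi}\Phi_{\xi\xi}^{-1}\Phi_{\xi\bar\lam}.
\]
This is the minimum of the Levi form subject to $c_0=1$. Multiplying by $2/\pi$ gives \eqref{density}.
\end{proof}

\subsection{Small singular values of a balanced symbol}\label{sub:small}

In this subsection and the next, $g\in V_{1,b}$ is balanced and $T=T_n(g)$. We extend vectors $\psi\in\ell^2(\Lam_n)$ by zero, and write $g\psi$ for the convolution on $\Z^2$. Define the boundary layer
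\[
\mathcal B=\{x\in\Lam_n:\ x+m\notin\Lam_n\text{ for some }|m|_\infty\leq b\}.
\]
Its sites lie within distance $2b$ of $\partial(n\Omega)$.

The Fourier transform satisfies $|\hat\psi|^2\leq N\|\psi\|^2$. So a set of measure $1/(2N)$ carries at most half of $\|\psi\|^2$, and \eqref{sublevel} gives $\|\psi\|\leq n^C\|g\psi\|$. Outside $\Lam_n$, the function $g\psi$ depends only on $1_{\mathcal B}\psi$. Hence
\begin{equation}\label{apriori}
\|\psi\|\leq n^{C_0}\big(\|T\psi\|+\|1_{\mathcal B}\psi\|\big)
\end{equation}
for some $C_0$. The same inequality holds for the transpose of $T$.

\begin{lemma}\label{lem:few} Only $O(n^{1-\gamma})$ singular values of $T$ are smaller than $\exp(-n^{1/3})$.
\end{lemma}

\begin{proof}
Put
\[
Q=n^{1/4},\qquad W=Q^{1.2},\qquad L=Q^{1.3},\qquad\delta=Q^{-0.1}.
\]
We will impose $O(n^{1-\gamma})$ linear conditions on $\psi$ under which
\begin{equation}\label{layer}
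\|1_{\mathcal B}\psi\|\leq Q^{CQ}\big(\|T\psi\|+e^{-\delta W/2}\|\psi\|\big).
\end{equation}
Since $\delta W=Q^{1.1}$, this and \eqref{apriori} give $\|\psi\|\leq Q^{CQ}\|T\psi\|$. The lemma then follows from the min-max principle.

\emph{Step 1: rational normals.} Cut $\partial(n\Omega)$ into arcs of length between $L/2$ and $L$. Consider an arc with initial point $y$. By Dirichlet's theorem there is a primitive $\nu\in\Z^2$, of length $q\leq2Q$, that makes an angle at most $C/(qQ)$ with the inner normal at $y$. Call the arc bad if $q\leq Q^{1/2}$.

The curvature is positive, so the normals at the initial points are at least $L/(Cn)$ apart. The number of bad arcs is therefore at most
\[
\sum_{0<|\nu|\leq Q^{1/2}}\Big(1+\frac{Cn}{L|\nu|Q}\Big)=O(Q^{-1/2}n/L).
\]
We require $\psi$ to vanish within distance $2b$ of the bad arcs. These are $O(nQ^{-1/2})$ conditions. For each of the $O(n/L)$ other arcs we will impose $O(LQ^{-\gamma})$ conditions, and prove \eqref{layer} for the sites within distance $2b$ of that arc. This suffices.

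\emph{Step 2: passage to a cylinder.} Fix such an arc. Let $v\in\Z^2$ be $\nu$ rotated by a right angle, and choose an integer $P$ with $4L\leq Pq\leq5L$. Use the coordinates $d(x)=\nu\cdot(x-y)/q$ and $l(x)=v\cdot(x-y)/q$, and put
\[
H=\{x\in\Z^2:d(x)\geq0\},\qquad S=\{x\in\Z^2:-Pq/2\leq l(x)<Pq/2\}.
\]
In the disc of radius $10L$ about $y$, the curve $\partial(n\Omega)$ stays within distance $O(L/(qQ)+L^2/n)=O(Q^{-0.2})$ of the line $d=0$. The lattice lines parallel to $v$ are $1/q$ apart, and the lattice points on each are $q$ apart. So the set $E$ of points in this disc that belong to exactly one of $H$ and $\Lam_n$ has $O(LQ^{-0.2})$ elements.

We require $\psi$ to vanish within distance $4b$ of $E$ and of the two segments $l=\pm Pq/2$, $|d|\leq2W$. These are $O(LQ^{-0.1})$ conditions.

Let $\omega\in\T$, to be chosen below. Define $\varphi=\psi$ on $S\cap\{0\leq d\leq W\}$ and $\varphi=0$ on the rest of $S$, and extend by $\varphi(x+Pv)=\omega^{-1}\varphi(x)$. If $x\in S\cap H$ and $d(x)\leq W-2b$, our conditions give $(g\varphi)(x)=(g\psi)(x)$. This number equals $(T\psi)(x)$ if $x\in\Lam_n$, and is zero otherwise. Consequently
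\begin{equation}\label{cyl}
\|e^{-\delta d/2}g\varphi\|_{\ell^2(S\cap H)}\leq\|T\psi\|+Ce^{-\delta W/2}\|\psi\|.
\end{equation}

Choose $v'\in\Z^2$ with $\nu\cdot v'=1$, and a point $x_0\in H$ with $d(x_0)$ minimal. Expand
\[
\varphi(x_0+iv+jv')=P^{-1/2}\sum_{\zeta^P=\omega}\zeta^{-i}\varphi_\zeta(j),\qquad i\in\Z,\ j\geq0.
\]
This is a unitary transformation of $\ell^2(S\cap H)$. It turns convolution with $g$, followed by restriction to $H$, into the Toeplitz operators on the half-line with symbols
\[
g_\zeta(s)=\sum_{i,j}g_{iv+jv'}\zeta^is^j.
\]
Each $g_\zeta$ has degree $O(q)$, and is the restriction of $g$ to a closed curve in the direction $\nu$.

\emph{Step 3: counting the kernels.} Let $I_\zeta(\tau)$ be the mean of $\log|g_\zeta|$ over $|s|=e^{-\tau}$. It is convex in $\tau$. Its right derivative $I_\zeta'(\tau)$ is minus the winding number just inside that circle. By Lemma~\ref{lem:winding}, $I'_\zeta(\tau)\geq-K$ for $\tau\geq0$ and almost every $\zeta$. The mean of $I_\zeta(\tau)$ over $\zeta\in\T$ is $R_g(-\tau\nu)$. With $\tau_0=\delta/q$, convexity and \eqref{ronkinC1} give
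\[
\int_\T\max(I'_\zeta(\tau_0),0)\leq K+\frac{R_g(-2\tau_0\nu)-R_g(-\tau_0\nu)}{\tau_0}\leq K+Cq\delta^\gamma.
\]
So we can choose $\omega$ such that
\[
\sum_{\zeta^P=\omega}\max(I'_\zeta(\tau_0),0)\leq P(K+Cq\delta^\gamma)=O(LQ^{-\gamma}).
\]
Our last conditions are $\varphi_\zeta(j)=0$ for $0\leq j<I'_\zeta(\tau_0)$.

\emph{Step 4: the estimate.} For each $\zeta$ choose $\tau\in[\tau_0/2,\tau_0]$ such that $\big|\tau+\log|s|\big|\geq\tau_0/(Cq)$ for all roots $s$ of $g_\zeta$. Then
\[
g_\zeta(e^{-\tau}s)=c\,h_-(s)\,s^{-k}\,h_+(s),\qquad k=I'_\zeta(\tau)\leq I'_\zeta(\tau_0).
\]
Here $h_\pm$ is a product of $O(q)$ factors $1-\alpha s^{\pm1}$ with $|\alpha|\leq1-Q^{-3}$, and $|c|=e^{I_\zeta(\tau)}$. A closed curve in the direction $\nu$ cannot stay near the finitely many zeros of $g$, so $\|g_\zeta\|\geq1/C$. By \eqref{mahler} and $I_\zeta'=O(q)$ we get $|c|\geq e^{-Cq}$.

The Toeplitz operator with this symbol is the product of the Toeplitz operators of the factors, in the order written. Those of $h_\pm$ have inverses of norm at most $Q^{CQ}$. That of $s^{-k}$ is isometric on the sequences that vanish for $j<k$, and $h_+$ preserves this property. Applying this to $e^{-\tau j}\varphi_\zeta(j)$ we obtain
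\[
\|e^{-\tau j}\varphi_\zeta\|\leq Q^{CQ}\|e^{-\tau j}(g\varphi)_\zeta\|_{\ell^2(j\geq0)}.
\]
Now $e^{-\tau j}\leq2e^{-\delta d/2}$ on $H$, and $e^{-\tau j}\geq1/2$ where $d\leq3b$. The sites within distance $2b$ of the arc lie in $S\cap\{|d|\leq3b\}$, where $\psi=\varphi$. Summing the squares over $\zeta$ and using \eqref{cyl} gives the required bound.
\end{proof}

Let $T[I,J]$ denote $T$ with the rows in $I$ and the columns in $J$ deleted.

\begin{lemma}\label{lem:minor} (A large minor). There are sets $I,J\subset\mathcal B$ with $|I|=|J|=O(n^{1-\gamma})$ and
\[
\log|\det T[I,J]|\geq N\M(g)-Cn^{4/3}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=O(n^{1-\gamma})$ be the number of singular values below $\exp(-n^{1/3})$. The matrix $T_n(g^*g)-T^*T$ is nonnegative and has rank $O(n)$. By interlacing and Lemma~\ref{lem:upper}(a), the product of all but the $Cn$ smallest singular values of $T$ is at least $\exp(N\M(g)-O(n))$. So the product of the $N-\kappa$ largest is at least $\exp(N\M(g)-Cn^{4/3})$. This product is the norm of the matrix of minors of order $N-\kappa$, which has at most $N^\kappa$ rows. Hence the stated bound holds for some $I,J\subset\Lam_n$ of size $\kappa$.

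It remains to move these sets into $\mathcal B$. Put $\theta=n^{-C_0-2}$, and let $\pi(x)=\theta$ for $x\in\mathcal B$ and $\pi(x)=\theta^2$ otherwise. Among all pairs with $|I|=|J|\leq\kappa$, choose one that maximizes
\[
|\det T[I,J]|\prod_{x\in I}\pi(x)\prod_{y\in J}\pi(y).
\]
It still satisfies the stated bound. Suppose that $y\in J\setminus\mathcal B$. Let $\psi$ be the vector with $\psi(y)=1$, $\psi=0$ on $J\setminus\{y\}$, and $T\psi=0$ outside $I$. Cramer's rule and maximality give, for $y'\in\mathcal B\setminus J$ and $x\in I$,
\[
|\psi(y')|=\frac{|\det T[I,(J\setminus\{y\})\cup\{y'\}]|}{|\det T[I,J]|}\leq\theta,\qquad
|(T\psi)(x)|=\frac{|\det T[I\setminus\{x\},J\setminus\{y\}]|}{|\det T[I,J]|}\leq\theta .
\]
This contradicts \eqref{apriori}. So $J\subset\mathcal B$, and by transposition $I\subset\mathcal B$.
\end{proof}

\subsection{Removing the small singular values}\label{sub:lift}

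This subsection proves the central step.

\begin{proposition}\label{prop:lift} There is an absolute constant $r_0$, and for each $\Omega$ and $b$ an integer $b'$, such that the following holds. If $r\geq r_0$ and $g\in V_{1,b}$ is balanced, then $\diag(g,1,\ldots,1)$ is regular in $V_{r,b'}$.
\end{proposition}

The minor in Lemma~\ref{lem:minor} is the determinant of $T$ bordered by coordinate vectors. We first show that these can be replaced by vectors of derivatives at a movable point. We then produce the new bordered determinant as a Taylor coefficient of a banded block Toeplitz determinant.

\subsubsection*{A lower bound for Wronskians}

Let $\Sigma$ be a finite set and $a:\Sigma\to\{0,\ldots,D\}$ an injective map, where $D\geq2$. Define the matrix
\[
Y_{a,k}(t)=\left(\binom{a(x)}{i}t^{a(x)}\right)_{x\in\Sigma,\ 0\leq i<k}.
\]

\begin{lemma}\label{lem:wronski} For every matrix $Z$ with $k$ rows and with columns indexed by $\Sigma$, there is $t\in\T$ such that $|\det(ZY_{a,k}(t))|$ is at least $D^{-CkD}$ times the largest modulus of a $k\times k$ minor of $Z$. The constant $C$ is absolute.
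\end{lemma}

\begin{proof}
We may assume that $Z$ has rank $k$, and then that its rows are orthonormal. Its minors are now at most $1$ in modulus. Put $p_j(t)=\sum_xZ_{jx}t^{a(x)}$. Let $W_j\not\equiv0$ be the Wronskian of $p_1,\ldots,p_j$, with $W_0=1$. On $\T$ we have $|\det(ZY_{a,k})|=|W_k|/\prod_{i<k}i!$. Since $k\leq D+1$, it suffices to find $t\in\T$ with
\begin{equation}\label{ratio}
|W_j(t)/W_{j-1}(t)|\geq D^{-CD},\qquad j=1,\ldots,k.
\end{equation}

The $W_j$ have $O(D^3)$ zeros in total. Choose $t\in\T$ at distance at least $1/(CD^3)$ from all of them. Let $\varrho_j$ be the logarithmic derivative of $W_j/W_{j-1}$. For a suitable $K=O(D^5)$ we have $|\varrho_j|\leq K-1$ on the disc of radius $1/K$ about $t$.

Fix $j$. Add a combination of $p_1,\ldots,p_{j-1}$ to $p_j$ so that the resulting polynomial $y$ vanishes to order $j-1$ at $t$. Let $y_i$ be the Wronskian of $p_1,\ldots,p_i,y$ divided by $W_i$. Then $y_0=y$, $y_j=0$, and
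\[
y_{i-1}'=\varrho_iy_{i-1}+y_i,\qquad i=1,\ldots,j.
\]
Indeed, $y\mapsto y_i$ and $y\mapsto y_{i-1}'-\varrho_iy_{i-1}$ are both monic differential operators of order $i$ that annihilate $p_1,\ldots,p_i$. At $t$ we have $y_0=\cdots=y_{j-2}=0$ and $y_{j-1}=W_j/W_{j-1}$.

Gronwall's inequality gives $|y|\leq e|W_j(t)/W_{j-1}(t)|$ on the small disc. As $\deg y\leq D$, it follows that $|y|\leq e(2K)^D|W_j(t)/W_{j-1}(t)|$ on $\T$. But $y$ has norm at least $1$ in $L^2(\T)$, by orthonormality. This proves \eqref{ratio}.
\end{proof}

\subsubsection*{Routes across the oval}

Let $e,\ell$ be independent linear forms on $\R^2$. We say that the cone $\mathcal C=\{e\geq0,\ \ell\geq0\}$ \emph{links} a closed arc $\Gamma\subset\partial\Omega$ to a closed arc $\Gamma'$ if the following holds for all $y\in\Gamma$ and $x\in\Gamma'$. The vector $x-y$ is interior to $\mathcal C$, and the two vertices of the parallelogram
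\begin{equation}\label{par}
(y+\mathcal C)\cap(x-\mathcal C)
\end{equation}
other than $x$ and $y$ are interior to $\Omega$.

This property persists under small changes of $\mathcal C$, $x$ and $y$. It implies that both edges of $\mathcal C$ are transversal to $\partial\Omega$ along the two arcs. In particular, the normals along each arc fill an angle smaller than $\pi$. Also, $-\mathcal C$ links $\Gamma'$ to $\Gamma$. A \emph{route} is a sequence of arcs $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$ of positive length, each linked to the next.

\begin{lemma}\label{lem:routes} There are routes, whose number is bounded by an absolute constant, such that the sets $\Gamma_3\times\Gamma_0$ cover $\partial\Omega\times\partial\Omega$.
\end{lemma}

\begin{proof}
The statement is invariant under affine maps. By John's theorem we may assume that $\Omega$ lies between the discs of radii $1$ and $2$ about $0$. For $y\in\partial\Omega$ let $y'$ be the other boundary point on the line through $y$ and $0$. Consider the rhombus that has $[y,y']$ as one diagonal, and another diagonal of length $1/2$. Its two other vertices lie within distance $0.6$ of the origin, and its angles are bounded below. So the arcs of some absolute length centered at $y$ and $y'$ are linked.

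Cover $\partial\Omega$ by a bounded number of such arcs. Let $\Gamma_0$ and $\Gamma_3$ be any two of them, possibly equal. Choose distinct interior points of their two opposite arcs. The midpoint of the chord joining them is interior to $\Omega$. So sufficiently short arcs $\Gamma_1$ and $\Gamma_2$ about these points are linked to each other.
\end{proof}

We fix these routes and attach lattice data to them. All choices depend only on $\Omega$ and $b$.

For each arc $\Gamma$ in a route choose $m,m'\in\Z^2$ with positive inner product with all outer normals along $\Gamma$. We choose them so that the directions having nonnegative inner product with both fill only a slightly larger angle. Put
\[
\Sigma=\{x\in\Lam_n:\ x+m\notin\Lam_n,\ x+m'\notin\Lam_n\}.
\]
Then $\Sigma$ lies at bounded distance from $\partial(n\Omega)$, and $\Sigma/n$ lies in a small neighborhood of $\Gamma$. After multiplying $m$ and $m'$ by a large integer, $\Sigma$ contains all sites of $\Lam_n$ within distance $2b$ of $n\Gamma$. In particular $|\Sigma|\geq n/C$. The coordinate projection onto $\Sigma$ is
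\begin{equation}\label{proj}
\Pi=\big(1-T_n(z^{-m})T_n(z^m)\big)\big(1-T_n(z^{-m'})T_n(z^{m'})\big).
\end{equation}

Next consider a link from $\Gamma$ to $\Gamma'$, with corresponding sets $\Sigma$ and $\Sigma'$. Perturb the cone so that $e$ and $\ell$ have integer coefficients, those of $\ell$ being coprime and large. Then multiply $e$ by a large integer. We obtain the following properties.
\begin{itemize}
\item[(i)] For $y\in\Sigma$ and $x\in\Sigma'$ we have $e(x-y)\geq\ell(x-y)>0$, and the parallelogram \eqref{par} lies in $n\Omega$.
\item[(ii)] The form $\ell$ is injective on $\Sigma$ and on $\Sigma'$.
\end{itemize}
To see (ii), note that by transversality the distance between two points of $\Sigma$ with the same value of $\ell$ is bounded, uniformly over the perturbations. But their difference is a multiple of the primitive vector in $\ker\ell$, which is as long as we like.

With $\ell_0=\max_\Sigma\ell$, put $a^-=\ell_0-\ell$ on $\Sigma$ and $a^+=\ell-\ell_0$ on $\Sigma'$. These are injective maps into $\{0,\ldots,D\}$ with $D=O(n)$, and
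\begin{equation}\label{split}
\ell(x-y)=a^+(x)+a^-(y).
\end{equation}

\subsubsection*{The operator of a link}

We write $\wedge^kX$ for the matrix of $k\times k$ minors of $X$.

\begin{lemma}\label{lem:link} For each link there are scalar symbols $h$ and $c$, independent of $n$ and polynomial in four parameters $\rho,t,\alpha,\beta$, with the following properties.
\begin{itemize}
\item[(a)] We have $\det T_n(c)=1$, and $c=1$ when the parameters vanish. The entries of $\mathcal L=T_n(c)^{-1}T_n(h)$ are polynomials of degree $O(n)$ in the parameters.
\item[(b)] After the substitution
\begin{equation}\label{subst}
\rho=1,\qquad\alpha=t\eta/\tau,\qquad\beta=t\eta\tau,
\end{equation}
the $\Sigma'\times\Sigma$ block $\mathcal L'$ of $\mathcal L$ is a polynomial in $t,\eta,\tau$. For $k\geq1$, the coefficient of $\tau^0\eta^{k(k-1)}$ in $\wedge^k\mathcal L'$ is
\[
2^{k-1}\wedge^k\big(Y_{a^+,k}(t)\,Y_{a^-,k}(t)^{\mathsf T}\big).
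\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $S=1-\rho X_1$ and $\Theta(X_1,X_2)=S-X_2(tS+\alpha S^2+\beta)$. Expand
\begin{equation}\label{series}
\frac1\Theta=\sum_{j\geq0}X_2^j\,S^{-1}(t+\alpha S+\beta/S)^j=\sum_{i,j\geq0}\phi_{i,j}X_1^iX_2^j.
\end{equation}
The map $m\mapsto(e(m),\ell(m))$ identifies $\Z^2$ with a sublattice of finite index. Let $\mathcal G\subset\T^2$ be the finite group that annihilates this sublattice. The part of \eqref{series} supported on the sublattice is the average of $1/\Theta(\omega_1X_1,\omega_2X_2)$ over $\omega\in\mathcal G$. Write this average as $h/c$, with $c=\prod_{\omega}\Theta(\omega_1X_1,\omega_2X_2)$.

The polynomials $h$ and $c$ are invariant under $\mathcal G$. Through $z^m=X_1^{e(m)}X_2^{\ell(m)}$ they become symbols supported in $\mathcal C$. The constant term of $c$ is $1$, and its other terms increase $e+\ell$. So $T_n(c)-1$ is nilpotent of order $O(n)$, and (a) follows.

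Expand $T_n(c)^{-1}$ as a geometric series. Then $\mathcal L_{x,y}$ is a sum over paths from $y$ to $x$ in $\Lam_n$ with steps in $\mathcal C$. Every lattice path from $y$ to $x$ with steps in $\mathcal C$ lies in \eqref{par}. By (i), the restriction to $\Lam_n$ is therefore void when $y\in\Sigma$ and $x\in\Sigma'$. For such points
\[
\mathcal L_{x,y}=\phi_{i,j},\qquad i=e(x-y)\geq j=\ell(x-y).
\]
Under \eqref{subst}, with square brackets denoting a coefficient,
\[
\phi_{i,j}=t^j\sum_{l=-j}^j\tau^l\cdot[s^l]\big(1+\eta(s+1/s)\big)^j\cdot[X^i](1-X)^{-l-1}.
\]
The terms with $l<0$ vanish, since $(1-X)^{-l-1}$ is then a polynomial of degree less than $i$. So $\phi_{i,j}$ is a polynomial in $\tau$. Its value at $\tau=0$ is $t^j\int(1+\eta u)^jd\sigma(u)$, where $\sigma$ is the arcsine law on $[-2,2]$.

Let $\sigma_i$ be the moments of $\sigma$. By \eqref{split} and the binomial theorem,
\[
\mathcal L'\big|_{\tau=0}=Y_{a^+,D+1}(t)\ \big(\eta^{i+j}\sigma_{i+j}\big)_{i,j=0}^D\ Y_{a^-,D+1}(t)^{\mathsf T}.
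\]
In the Cauchy--Binet formula, the power $\eta^{k(k-1)}$ arises only from the indices $0,\ldots,k-1$ on both sides. The corresponding Hankel determinant is $\det(\sigma_{i+j})_{i,j<k}=2^{k-1}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Number the routes by $l$. For each route form the product of its projections and link operators,
\[
K_l=\Pi_3\mathcal L_3\Pi_2\mathcal L_2\Pi_1\mathcal L_1\Pi_0,
\]
where every link of every route has its own parameters. With one more parameter $\eps_l$ per route, put
\[
\mathcal D=\det\Big(T+\sum_l\eps_lK_l\Big).
\]

\emph{Step 1: $\mathcal D$ is a banded block Toeplitz determinant.} By \eqref{proj}, $K_l$ is a sum of $2^8$ products of a bounded number of factors. After inserting identity matrices, each product has the form
\[
T_n(h_0)T_n(c_1)^{-1}T_n(h_1)\cdots T_n(c_s)^{-1}T_n(h_s).
\]
Here $s$ is an absolute constant, and each $c_i$ is either $1$ or a denominator from Lemma~\ref{lem:link}.

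We build a matrix symbol $F$ with $F_{00}=g$. For each product add $s$ new indices $1,\ldots,s$, with the entries
\[
F_{01}=\eps h_0,\qquad F_{ii}=c_i,\qquad F_{i,i+1}=-\eps h_i\quad(i<s),\qquad F_{s0}=-\eps h_s,
\]
where $\eps^{s+1}=\eps_l$. All other entries are zero. The part of $T_n(F)$ belonging to the new indices is block triangular with determinant $1$. Its Schur complement is $T+\sum\eps_lK_l$. So $\det T_n(F)=\mathcal D$.

The size of $F$ is at most an absolute constant $r_0$, and we enlarge it to $r$ by adding an identity block. Its bandwidth is at most some $b'=b'(\Omega,b)$. If all parameters have modulus at most $1/n$, then $\|F-\diag(g,1,\ldots,1)\|=O(n^{-1/(s+1)})$. So it suffices to prove that
\begin{equation}\label{goal}
\max\log|\mathcal D|\geq N\M(g)-Cn^{2-\gamma},
\end{equation}
where the maximum is over the polydisc of radius $1/n$.

\emph{Step 2: extracting a coefficient.} Take $I$ and $J$ from Lemma~\ref{lem:minor}, and let $\kappa=|I|$. Pair the elements of $I$ with those of $J$ in any way. By Lemma~\ref{lem:routes}, each pair lies in $\Sigma_3\times\Sigma_0$ for some route, and we assign it to one such route. This splits $I$ and $J$ into sets $I_l$ and $J_l$ of size $k_l$. We ignore the routes with $k_l=0$, setting $\eps_l=0$ for them.

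Let $\mathcal E$ be the coefficient of $\prod\eps_l^{k_l}$ in $\mathcal D$. By the Laplace expansion it is a multilinear function of the matrices $\wedge^{k_l}K_l$. It has degree $O(\kappa n)$ in the remaining parameters. Make the substitution \eqref{subst} for every link. Then take the coefficient of $\tau^0\eta^{k_l(k_l-1)}$ for every link of every route $l$. The result is a polynomial $\mathcal P$ in the variables $t$. Cauchy's inequalities and the degree bound give
\begin{equation}\label{cauchy}
\max|\mathcal D|\geq n^{-C\kappa n}\|\mathcal E\|\geq n^{-C\kappa n}\|\mathcal P\|.
\end{equation}

For the three links of route $l$ write $Y_i^\pm=Y_{a_i^\pm,k_l}(t_i)$, $i=1,2,3$, padded with zero rows. Since $\wedge^k$ is multiplicative, Lemma~\ref{lem:link}(b) shows that our extraction replaces $\wedge^{k_l}K_l$ by
\[
8^{k_l-1}\,\Delta_{l,1}\Delta_{l,2}\ \wedge^{k_l}\big(Y_3^+(Y_1^-)^{\mathsf T}\big),\qquad
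\Delta_{l,i}=\det\big((Y^-_{i+1})^{\mathsf T}Y_i^+\big).
\]
Let $\mathcal U$ consist of the blocks $Y_3^+$ of all routes, placed side by side. Let $\mathcal V$ consist in the same way of the blocks $Y_1^-$. Then
\begin{equation}\label{product}
\mathcal P=\pm\Delta_0\prod_l8^{k_l-1}\Delta_{l,1}\Delta_{l,2},\qquad
\Delta_0=\det\begin{pmatrix}T&\mathcal U\\ \mathcal V^{\mathsf T}&0\end{pmatrix}.
\end{equation}
Indeed, $\pm\Delta_0$ is the value of $\mathcal E$ when each $K_l$ is replaced by $Y_3^+(Y_1^-)^{\mathsf T}$.

\emph{Step 3: the factors are large.} Suppose for a moment that the blocks of $\mathcal U$ and $\mathcal V$ are the coordinate vectors of the sets $I_l$ and $J_l$. Then the bordered determinant equals $\pm\det T[I,J]$. As a function of any one block $Y$, with the others fixed, it has the form $\det(ZY)$. So Lemma~\ref{lem:wronski} lets us replace that coordinate block by the corresponding $Y_{a,k_l}(t)$, for some $t\in\T$, at the cost of a factor $n^{-Ck_ln}$. Different blocks have different variables $t$. Replacing them one after another gives
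\[
\|\Delta_0\|\geq n^{-C\kappa n}|\det T[I,J]|.
\]

Next, $|\Sigma_i|\geq n/C\geq k_l$. Applying Lemma~\ref{lem:wronski} to a coordinate matrix gives $t_i\in\T$ for which $Y_i^+$ has a maximal minor of modulus at least $n^{-Ck_ln}$. A second application, with $Z=(Y_i^+)^{\mathsf T}$, gives $\|\Delta_{l,i}\|\geq n^{-Ck_ln}$.

There are boundedly many factors and variables in \eqref{product}, and all degrees are $O(\kappa n)$. Since $\M$ is additive, \eqref{mahler} yields $\|\mathcal P\|\geq n^{-C\kappa n}|\det T[I,J]|$. Now \eqref{goal} follows from \eqref{cauchy} and Lemma~\ref{lem:minor}, because $\kappa n\log n=O(n^{2-\gamma})$.
\end{proof}

\subsection{Two deformations}\label{sub:deform}

The first deformation makes a symbol diagonal.

\begin{lemma}\label{lem:diag} Let $r\geq r_0$. For each $\Omega$ and $b$ there is $B_1\geq b$ with the following property. If $F\in V_{r,b}$, $\det F$ is balanced, and $\rank F\geq r-1$ on $\T^2$, then $F$ is regular in $V_{r,B'}$ for all $B'\geq B_1$.
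\end{lemma}

\begin{proof}
By a \emph{move} we mean a holomorphic family $F(t)$, defined on a connected neighborhood of $[0,1]$, such that $\det F(t)=h_t\det F(0)$. Here $h_t$ is a continuous function without zeros on $\T^2$ that depends holomorphically on $t$. Along a move $\M(\det F(t))$ is harmonic, and the zeros and winding numbers of the determinant do not change. By Lemmas~\ref{lem:prop} and~\ref{lem:winding}, moves preserve regularity and balancedness, in both directions. In view of Proposition~\ref{prop:lift}, it suffices to reach a symbol $\diag(g,1,\ldots,1)$ by moves whose bandwidth is bounded in terms of $r$ and $b$.

Multiplication on either side by a constant invertible matrix $e^X$ is achieved by the move $e^{tX}$. Next, suppose that the scalar symbols $p,q$ have no common zero on $\T^2$, and put
\[
E(p,q)=\begin{pmatrix}p^*&q^*\\-q&p\end{pmatrix}.
\]
A smooth image of $\T^2$ cannot fill the unit sphere of $\C^2$. So there is a constant unit vector $(p_0,q_0)$ such that $(1-t)(p_0,q_0)+t(p,q)$ has no zeros on $\T^2$ for $0\leq t\leq1$. The matrix $(1-t)E(p_0,q_0)+tE(p,q)$ then has positive determinant. Thus multiplying two rows by $E(p,q)$ is a composition of moves. If $p,q$ are the entries of these rows in one column, they are replaced by $|p|^2+|q|^2$ and $0$, and the bandwidth at most doubles.

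On $\T^2$ the matrix $F$ has only finitely many nonzero kernels, and these are lines. After a constant right multiplication, its first $r-1$ columns are therefore independent at every point. In particular the first column never vanishes.

Suppose that this column is supported in its first $k\geq2$ entries. By Sard's theorem, after a generic constant transformation of the first $k$ rows, the entries in positions $k-1$ and $k$ have no common zero on $\T^2$. So we can make the $k$th entry zero. We repeat this until only the first entry is left, and then treat the next columns in the same way, using the remaining rows.

After $r(r-1)/2$ steps the symbol is upper triangular, and its first $r-1$ diagonal entries are positive on $\T^2$. Let $g$ be the last diagonal entry. The straight line to $\diag(1,\ldots,1,g)$ is a move, and a permutation completes the proof.
\end{proof}

The second deformation reduces the bandwidth, to a value that does not depend on $B'$.

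\begin{lemma}\label{lem:divide} Let $F^0\in V_{r,B}$, and suppose that $f_0=\det F^0$ satisfies H1 and is coprime to $f_0^*$. Put $b=8r^2B^2$ and let $B'\geq b$. Then every $F\in V_{r,B'}$ sufficiently close to $F^0$ has the following properties.
\begin{itemize}
\item[(a)] $\det F$ has finitely many zeros on $\T^2$.
\item[(b)] There is $F'\in V_{r,b}$ that equals $F$ at these zeros, and satisfies $\|(F'(z)-F(z))F(z)^{-1}\|\leq1/2$ at all other $z\in\T^2$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplication by monomials, $f_0$ and $f_0^*$ are coprime polynomials of degree between $1$ and $2rB$ in each variable. Their resultants are nonzero polynomials $p_1(z_1)$ and $p_2(z_2)$ of degree at most $b$, which lie in the ideal generated by $f_0$ and $f_0^*$. Choose $\sigma>0$ such that no root of $p_1$ or $p_2$ has modulus $e^{\pm\sigma}$. Let $\mathcal W$ be the Banach algebra of series $h=\sum h_mz^m$ with norm $\sum|h_m|e^{\sigma(|m_1|+|m_2|)}$.

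If $\zeta$ is outside the closed annulus $e^{-\sigma}\leq|\zeta|\leq e^\sigma$, then $z_1-\zeta$ is invertible in $\mathcal W$. If $\zeta$ is in its interior, then $h\mapsto(h-h(\zeta,z_2))/(z_1-\zeta)$ is bounded on $\mathcal W$, as one checks on monomials. So we can divide with remainder by $p_1$, and then by $p_2$. This shows that the operator
\[
\mathcal W\times\mathcal W\times V_{1,b}\to\mathcal W,\qquad(\alpha,\beta,\varrho)\mapsto\alpha f+\beta f^*+\varrho,
\]
is surjective for $f=f_0$. By the open mapping theorem it remains surjective for $f=\det F$ with $F$ near $F^0$, with a uniform bound on the norms of suitable preimages.

It follows that $\mathcal W/(f,f^*)$ is finite-dimensional. Distinct zeros of $f$ on $\T^2$ give independent linear functionals on this space, which proves (a).

Applying surjectivity to each entry, write $F-F^0=\alpha f+\beta f^*+\varrho$. The matrices $\alpha$ and $\beta$ have norm $O(\|F-F^0\|)$. Put $F'=F^0+\varrho\in V_{r,b}$. Then $F'=F$ at the zeros of $f$ on $\T^2$. At the other points of $\T^2$,
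\[
(F-F')F^{-1}=(\alpha+\beta\bar f/f)\,\mathrm{adj}\,F,
\]
which is uniformly small. This proves (b).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:det} and Corollary~\ref{cor:scalar}}\label{sub:final}

Let $B_1$ be given by Lemma~\ref{lem:diag} for $b=8r^2B^2$. Fix $B'\geq B_1$ and write $V=V_{r,B'}$.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Step 1: the neighborhood.} For $f=\sum f_mz^m$ of bounded bandwidth, \eqref{mahler} gives
\begin{equation}\label{coercive}
R_f(\xi)\geq\max_m(\log|f_m|+m\cdot\xi)-C.
\end{equation}
By H1 there is therefore a compact set $\Xi\subset\R^2$ such that $R_{\det F}$ attains its minimum in $\Xi$ for all $F\in V$ near $F^0$. By H2, Lemma~\ref{lem:divide} applies to every $F^0_\xi$. By compactness there is a bounded neighborhood $\mathcal O$ of $F^0$ such that its conclusions hold for $F_\xi$, for all $F\in\mathcal O$ and $\xi\in\Xi$.

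The matrices of rank at most $r-2$ have complex codimension $4$. So for almost every $F\in V$ we have $\rank F\geq r-1$ on all of $(\C\setminus\{0\})^2$. We consider only such $F\in\mathcal O$.

\emph{Step 2: regularity.} Let $\xi\in\Xi$ be a minimizer for $F$, and put $G=F_\xi$. Then $\det G$ is balanced and $\M(\det G)=U(F)$. Take $G'\in V_{r,b}$ from Lemma~\ref{lem:divide}, and put $Z=(G'-G)G^{-1}$ and
\[
G(t)=G+t(G'-G)=(I_r+tZ)G,\qquad|t|<2.
\]
The function $\tr\log(I_r+tZ)$ is holomorphic in $t$. For each $t$ it is bounded and continuous on $\T^2$ minus the zeros of $\det G$. Hence $\M(\det G(t))$ is harmonic, and $\det G'$ has the same zeros and winding numbers as $\det G$. Also $G'$ has the same rank as $G$ at each point of $\T^2$. By Lemmas~\ref{lem:winding} and~\ref{lem:diag}, $G'$ is regular in $V$. By Lemma~\ref{lem:prop}, so is $G$.

Let $\mathbb B(F,\rho)$ denote a closed Euclidean ball in $V$. We undo the substitution $F\mapsto F_\xi$ by \eqref{gauge}, and use Lemma~\ref{lem:upper}(b). This gives rational numbers $\gamma_1,\gamma_2>0$ and an integer $n_0$ such that, with $\rho_n=n^{-\gamma_1}$ and $\eta_n=n^{-\gamma_2}$,
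\begin{equation}\label{twosided}
\max_{\mathbb B(F,\rho_n)}u_n\geq U(F)-\eta_n,\qquad\max_{\mathbb B(F,5\rho_n)}u_n\leq U(F)+\eta_n,\qquad n\geq n_0.
\end{equation}

\emph{Step 3: convergence almost everywhere.} Fix one of the countably many triples $(\gamma_1,\gamma_2,n_0)$. Let $E$ be the set of $F\in\mathcal O$ that satisfy \eqref{twosided}.

We use H\"ormander's inequality \cite[Theorem 4.4.5]{Ho}. It states that if $v$ is plurisubharmonic in a ball, $v<1$, and $v$ vanishes at the center, then the mean of $e^{-v}$ over the concentric ball of half the radius is bounded by a constant depending only on the dimension.

Let $F\in E$, and let $F_n$ be a point where the first maximum in \eqref{twosided} is attained. Apply the inequality to $v=(u_n-u_n(F_n))/(3\eta_n)$ on $\mathbb B(F_n,4\rho_n)$. We find that
\[
|u_n-U(F)|\leq7\eta_n\log n
\]
on $\mathbb B(F,\rho_n)$, outside a subset of relative measure $O(n^{-2})$. Moreover, \eqref{twosided} implies that $|U(\tilde F)-U(F)|\leq2\eta_n$ for $\tilde F\in E\cap\mathbb B(F,\rho_n)$.

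Cover $E$ by such balls, centered at the points of a maximal $\rho_n$-separated subset of $E$. Their total volume is bounded. So the set of $\tilde F\in E$ with $|u_n(\tilde F)-U(\tilde F)|>9\eta_n\log n$ has outer measure $O(n^{-2})$. The Borel--Cantelli lemma gives \eqref{szego} for almost every point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the closed disc $|\lam|\leq\|A^0\|+2$. Apply Theorem~\ref{thm:det} to each $A^0-\lam I_r$ with $\lam\in D$, and pass to a finite subcover. We obtain an open set in which \eqref{szego} holds almost everywhere, and which contains $A-\lam I_r$ for all $\lam\in D$ and all $A$ in a neighborhood $\mathcal O$ of $A^0$. We may assume that $\|A-A^0\|<1$ on $\mathcal O$.

By Fubini's theorem, for almost every $A\in\mathcal O$ we have
\[
\int\log|\lam-x|\,d\mu_n(A)(x)=u_n(A-\lam I_r)\longrightarrow U(A-\lam I_r)
\]
for almost every $\lam\in D$. All the measures $\mu_n(A)$ and $\mu_A$ have mass $r$ and are supported in the disc $|\lam|\leq\|A\|$. So their potentials are bounded in $L^2(D)$, and the convergence holds in $L^1(D)$. Taking Laplacians gives \eqref{weak}.
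\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Let $B$ be the bandwidth of $A^{H^0}$. Take for $\mathcal O$ the union of the neighborhoods given by Theorem~\ref{thm:main} for a countable dense set of nondegenerate symbols in $V_{p^2,B}$. Such a set exists by Proposition~\ref{prop:generic}. This proves the first claim.

The Floquet decomposition gives
\begin{equation}\label{floquet}
\det\big(A^{H^0}(z_1^p,z_2^p)-\lam I_{p^2}\big)=\prod_{\omega_1^p=\omega_2^p=1}\big(a(\omega_1z_1,\omega_2z_2)-\lam\big).
\end{equation}
Hence $U(A^{H^0}-\lam I_{p^2})=p^2U(a-\lam)$. If $a$ satisfies H1, then so does \eqref{floquet} for every $\lam$. By \eqref{coercive} and the continuity of $\M$, the function $U$ is continuous at every symbol whose determinant satisfies H1. So the potentials converge pointwise, and the measures converge weakly as in the previous proof.
\end{proof}

\section{Examples}\label{sec:examples}

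\subsection{Example 1: eigenvalues filling a region}

Consider
\begin{equation}\label{ex}
a(z)=z_1+z_1^{-1}+i(z_2+z_2^{-1}).
\end{equation}
Clearly $a-\lam$ satisfies H1. It is also irreducible. Indeed, its Newton polygon only allows a factorization into two binomials. In that case the product of the coefficients of $z_1^{\pm1}$ would equal that of $z_2^{\pm1}$, whereas these products are $1$ and $-1$.

Let $p\geq\sqrt{r_0}$ be odd, and let $A^0$ be the block symbol obtained from $a$ as in Section~\ref{sec:case}. We claim that $A^0$ is nondegenerate. If H2 failed, then after a rescaling by $\xi$ one factor in \eqref{floquet} would equal a constant $c$ times the reflection ${}^*$ of another, or of itself. Comparing the coefficients of $z_1$ and $z_2$ would show that both $c/|c|$ and $-c/|c|$ are $p$th roots of unity. This is impossible.

The Ronkin function of $a-\lam$ is even, so it is minimal at $0$. Let $\lam=x+iy$ with $x=2\cos\theta_1$, $y=2\cos\theta_2$ and $0<\theta_j<\pi$. There are four zeros $(e^{\pm i\theta_1},e^{\pm i\theta_2})$ on $\T^2$, and \eqref{density} gives the density
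\[
\frac1{\pi^2\sqrt{(4-x^2)(4-y^2)}}
\]
for $\mu_a$. If $\sin p\theta_1\sin p\theta_2\neq0$, then the assumptions of Proposition~\ref{prop:density} hold also for $A^0$, and they persist under small perturbations. So for almost every small $p$-periodic perturbation of sufficiently large fixed range, the limiting eigenvalue distribution exists and has a positive density near $\lam$.

\subsection{Example 2: an exceptional symbol}\label{sub:ex2}

With $a$ as in \eqref{ex} and $r\geq2$, put
\[
A^0=\diag(a_\xi,a,\ldots,a).
\]
This symbol is nondegenerate. Indeed, the comparison of coefficients above would now make $c$ both positive and negative.

The matrix $T_n(A^0)$ is similar to a direct sum of copies of $T_n(a)$. Its eigenvalues therefore lie in the convex hull of $a(\T^2)$, which is the square $|x|,|y|\leq2$. On the other hand, \eqref{coercive} gives
\[
U(A^0)=\inf_{\xi'}\big(R_a(\xi+\xi')+(r-1)R_a(\xi')\big)\geq|\xi|_\infty-C.
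\]
For large $\xi$ this exceeds $r\log(2\sqrt2)$. By Lemma~\ref{lem:measure} with $\lam=0$, the measure $\mu_{A^0}$ is then not supported in the square. So \eqref{weak} fails for $A^0$, although for $r\geq r_0$ it holds for almost every nearby symbol in $V_{r,B'}$. The mechanism is the same as in the triangular one-level examples of \cite{De}.

\section{Concluding remarks}\label{sec:conclusion}

\indent\textbf{1. Block size and bandwidth.} We expect \eqref{weak} to hold for almost every symbol in every space $V_{r,B}$, including $r=1$, but we have not proved this. The condition $r\geq r_0$ provides the auxiliary bands in Proposition~\ref{prop:lift}, and we made no attempt to keep $r_0$ small. The extra bandwidth provides room for these bands and for the deformations in Section~\ref{sub:deform}.\smallskip

\textbf{2. Other domains and more levels.} The curvature of $\partial\Omega$ is used in Lemma~\ref{lem:few} to ensure that few boundary normals are close to short lattice vectors. The argument therefore does not apply to rectangles, where a different limit is expected \cite{XXH}. For three or more levels the zeros on a torus are in general not isolated, and a replacement for Lemma~\ref{lem:divide} is needed.

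\begin{thebibliography}{99}
\bibitem{BPZ} A. Basak, E. Paquette and O. Zeitouni, Spectrum of random perturbations of Toeplitz matrices with finite symbols, Trans. Amer. Math. Soc. 373 (2020), 4999--5023.
\bibitem{BS} A. B\"ottcher and B. Silbermann, Analysis of Toeplitz Operators, 2nd ed., Springer, Berlin, 2006.
\bibitem{Ch} T. Christiansen, Several complex variables and the distribution of resonances in potential scattering, Comm. Math. Phys. 259 (2005), 711--728.
\bibitem{De} S. Delvaux, Equilibrium problem for the eigenvalues of banded block Toeplitz matrices, Math. Nachr. 285 (2012), 1935--1962.
\bibitem{DV} T.-C. Dinh and D.-V. Vu, Asymptotic number of scattering resonances for generic Schr\"odinger operators, Comm. Math. Phys. 326 (2014), 185--208.
\bibitem{DK} M. Duits and A.B.J. Kuijlaars, An equilibrium problem for the limiting eigenvalue distribution of banded Toeplitz matrices, SIAM J. Matrix Anal. Appl. 30 (2008), 173--196.
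\bibitem{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74 (1983), 371--418.
\bibitem{GR} A. Gabizon and R. Raz, Deterministic extractors for affine sources over large fields, Combinatorica 28 (2008), 415--440.
\bibitem{Hi} I.I. Hirschman, Jr., The spectra of certain Toeplitz matrices, Illinois J. Math. 11 (1967), 145--159.
\bibitem{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, Amsterdam, 1990.
\bibitem{KP} S. Kaneshiro and R. Peters, Wiener--Hopf factorization and non-Hermitian topology for Amoeba formulation in one-dimensional multiband systems, arXiv:2511.11349.
\bibitem{Ki} C.O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978), 137--148.
\bibitem{KS} L. Koekenbier and H. Schulz-Baldes, Asymptotic spectra of singular block Toeplitz matrices, arXiv:2612.01216.
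\bibitem{LS} A. Laptev and Yu. Safarov, Szeg\H{o} type limit theorems, J. Funct. Anal. 138 (1996), 544--559.
\bibitem{LT} H. Li and A. Thom, Entropy, determinants, and $L^2$-torsion, J. Amer. Math. Soc. 27 (2014), 239--292.
\bibitem{Ma} K. Mahler, On some inequalities for polynomials in several variables, J. London Math. Soc. 37 (1962), 341--344.
\bibitem{MS} A. Melin and J. Sj\"ostrand, Determinants of pseudodifferential operators and complex deformations of phase space, Methods Appl. Anal. 9 (2002), 177--237.
\bibitem{PR} M. Passare and H. Rullg{\aa}rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope, Duke Math. J. 121 (2004), 481--507.
\bibitem{SS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, Math. Scand. 8 (1960), 15--38.
\bibitem{Ti} P. Tilli, Some results on complex Toeplitz eigenvalues, J. Math. Anal. Appl. 239 (1999), 390--401.
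\bibitem{WSW} H.-Y. Wang, F. Song and Z. Wang, Amoeba formulation of non-Bloch band theory in arbitrary dimensions, Phys. Rev. X 14 (2024), 021011.
\bibitem{Wi} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants, Advances in Math. 13 (1974), 284--322.
\bibitem{XXH} Y. Xiong, Z.-Y. Xing and H. Hu, Non-Hermitian skin effect in arbitrary dimensions: non-Bloch band theory and classification, arXiv:2407.01296.
\end{thebibliography}
\end{document}
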